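\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\title[An elementary approach to trivial source Specht modules]
{An elementary approach to some trivial source Specht modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang determined the trivial source Specht modules in three families: hook
partitions, two-part partitions in odd characteristic, and partitions of
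$2$-weight $2$ in characteristic $2$. We give short proofs of all three
classifications from basic facts on permutation modules and Specht modules.
Murphy's indecomposability criterion for hooks of odd size, which is part of the
first classification, is proved along the way.
\end{abstract}

\maketitle
\noindent\textbf{Keywords.} Specht module; Trivial source; Permutation module
\quad\textbf{MSC.} 20C30

\section{Introduction}

Fix an algebraically closed field $\F$ of characteristic $p>0$. The
indecomposable direct summands of the permutation modules of a finite group over
$\F$ are its trivial source modules. For the symmetric group $\sym n$ they
include the Young modules $Y^\lambda$, and it is natural to ask which Specht
modules $S^\lambda$ are among them.

Hudson \cite{Hudson} studied this question for small weights. She conjectured
that, for $p=2$, a non-simple trivial source Specht module of weight $2$ must be
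a Young module. Jiang \cite{Jiang} proved the following three theorems, the last
of which confirms her conjecture. Our purpose is to give simpler proofs of them.

\begin{thmx}\label{A}
Let $0\le r<n$ and $s=\min(r,n-1-r)$. The module $S^{(n-r,1^r)}$ is a trivial
source module exactly when it is simple or one of the following holds:
\begin{enumerate}
\item[\rm(i)] $n=p>3$ and $r$ is even with $0<r<p-1$;
\item[\rm(ii)] $p=2$, $n$ is odd, $s\ge2$ and $n\equiv 2r+1\pmod{2^L}$, where
$2^{L-1}\le s<2^L$.
\end{enumerate}
\end{thmx}

In \cite{Jiang}, condition (ii) is written as two cases, $n\ge 2r$ and $n<2r$.

\begin{thmx}\label{B}
Let $p$ be odd, $n>0$ and $0\le 2r\le n$. The module $S^{(n-r,r)}$ is a trivial
source module exactly when it is simple.
\end{thmx}

\begin{thmx}\label{C}
Let $p=2$ and let $\lambda$ have $2$-weight $2$ and $2$-core $\kappa$. The module
$S^\lambda$ is a trivial source module exactly when it is simple or isomorphic
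to $Y^{\kappa+(2,2)}$.
\end{thmx}

The original proof of Theorem \ref{A} combines a calculation of fixed-point
functors with results of Lim \cite{Lim} on generic Jordan types, of Murphy and
Peel \cite{MP} on sources, and of Murphy \cite{Murphy} on decomposability. That
of Theorem \ref{B} uses Carter's criterion, James's description of the Specht
modules with a trivial submodule, and a $p$-adic analysis of hook lengths. That
of Theorem \ref{C} runs through the possible vertices, using the Brou\'e and
Green correspondences and theorems on the vertices of Specht and Young modules.

None of these results, and no result of \cite{Jiang}, is assumed here. Our main
tool is a classical symmetry: if a trivial source module has a trivial submodule
then it has a trivial quotient, and conversely (Lemma \ref{sym}). It excludes the
hooks of even size in characteristic $2$ by a parity check, it reduces Theorem
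\ref{B} to an induction with no arithmetic in it, and it gives the negative part
of Theorem \ref{C}.

Several ingredients have precedents. Jiang already takes $\sym p$-fixed points of
hook modules, and he obtains \eqref{fixed} by a longer calculation. He also uses
the conjugate form of \eqref{column}, which is a case of a theorem of Hemmer
\cite{Hemmer}. Like Murphy, we decide indecomposability in an endomorphism
algebra. We do so with the classical eigenvalues of the Johnson scheme
\cite{Delsarte}; its algebra in characteristic $2$ is analysed in depth in
\cite{DEH}. The idea of Lemma \ref{tau}, to exhibit a Specht module in
characteristic $2$ as a block component of a permutation module by Pieri's rule,
appears in work of Donkin and Geranios \cite{DG}, who treat a larger family.

Section 2 collects the background. Sections 3, 4 and 5 prove Theorems \ref{A},
\ref{B} and \ref{C} in turn.

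\section{Notation and preliminaries}

All modules are finite-dimensional. We write $\F$ for the trivial module, $\sgn$
for the sign module, $\boxtimes$ for the outer tensor product and $\uparrow$ for
induction. Homomorphisms are taken over the relevant group algebra.

\subsection{Summands of permutation modules}
Let $G$ be a finite group. A \emph{$p$-permutation module} is a direct summand of
a permutation $\F G$-module. Equivalently, its restriction to a Sylow
$p$-subgroup is a permutation module \cite{Broue}. So the trivial source modules
are the indecomposable $p$-permutation modules. The class of $p$-permutation
modules contains the one-dimensional modules and is closed under summands, duals,
tensor products, restriction, induction and inflation.

The next lemma is well known from the work of Scott \cite{Scott}.

\begin{lem}\label{sym}
If $X$ and $Y$ are $p$-permutation $\F G$-modules, then $\Hom(X,Y)$ and
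$\Hom(Y,X)$ have the same dimension.
\end{lem}

\begin{proof}
The two spaces are $\Hom(\F,V)$ and $\Hom(V,\F)$ for the $p$-permutation module
$V=X^*\otimes Y$. By additivity it suffices to compare these when $V$ is
indecomposable. Then $V$ is the image of an idempotent $e\in\End(\F\Delta)$ for
a transitive $G$-set $\Delta$. The algebra $\End(\F\Delta)$ is spanned by the
$0$--$1$ matrices of the $G$-orbits $O$ on $\Delta\times\Delta$, and such a
matrix has $|O|/|\Delta|$ ones in every row and in every column. Hence $e$ acts
by the same scalar on the one-dimensional spaces $\Hom(\F,\F\Delta)$ and
$\Hom(\F\Delta,\F)$. Its images on them are $\Hom(\F,V)$ and $\Hom(V,\F)$.
\end{proof}

\subsection{Modules of symmetric groups}
Let $M^\lambda$ be the permutation module on $\lambda$-tabloids. It contains
$S^\lambda$, which is generated by any one polytabloid, and $Y^\lambda$ is the
indecomposable summand of $M^\lambda$ containing $S^\lambda$. We write $\lambda'$
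for the conjugate partition and $\unrhd$ for dominance. We use the following
standard facts.

\begin{enumerate}
\item[(S1)] $S^{\lambda'}\cong(S^\lambda\otimes\sgn)^*$ \cite[8.15]{James}. So
the properties of being simple, indecomposable or a $p$-permutation module pass
from $S^\lambda$ to $S^{\lambda'}$. For odd $p$, every Specht module is
indecomposable \cite[13.18]{James}.

\item[(S2)] If $\lambda$ is $p$-regular, then $S^\lambda\cap(S^\lambda)^\perp$ is
the unique maximal submodule of $S^\lambda$, where $\perp$ refers to the standard
form on $M^\lambda$. The quotient is denoted by $D^\lambda$. The other
composition factors of $S^\lambda$ are of the form $D^\nu$ with $\nu\rhd\lambda$
and $\nu$ $p$-regular \cite[4.9, 11.1, 12.2]{James}. In particular, if
$S^\lambda$ is simple, then $M^\lambda=S^\lambda\oplus(S^\lambda)^\perp$ and
$S^\lambda$ is a trivial source module.

\item[(S3)] $S^{(n-r,1^r)}\cong\bigwedge^rS^{(n-1,1)}$
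\cite[Proposition 2.3]{MZ}. When $p\nmid n$, this module is simple if $r=1$ or
$p$ is odd \cite[5.1, 24.1]{James}.

\item[(S4)] Each Specht module lies in one block, and two Specht modules of
$\sym n$ lie in the same block if and only if their partitions have the same
$p$-core. The partitions with a given $p$-core and weight $w$ correspond
bijectively to the $p$-tuples of partitions of total size $w$
\cite[\S2.7, \S6.1]{JK}.

\item[(S5)] (The rules of Young and Pieri.) For $\beta\vdash n-c$, the module
$(S^{(1^c)}\boxtimes M^\beta){\uparrow^{\sym n}}$ has a filtration by Specht
modules in which $S^\nu$ occurs $\sum_\gamma K_{\gamma\beta}$ times. Here
$\gamma$ runs over the partitions obtained from $\nu$ by removing $c$ nodes in
distinct rows \cite[\S\S16--17]{James}, \cite{JP}. The Kostka number
$K_{\gamma\beta}$ is zero unless $\gamma\unrhd\beta$, and $K_{\beta\beta}=1$.
\end{enumerate}

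\section{Specht modules labelled by hooks}

We first treat the case $p\mid n$, then the case where $p=2$ and $n$ is odd, and
then deduce Theorem \ref{A}.

\begin{nota}
Let $\Lambda=\bigoplus_r\Lambda^r$ be the exterior algebra over $\F$ on
$x_1,\dots,x_n$, with $\sym n$ permuting the generators. Each $\Lambda^r$ is
induced from a one-dimensional module of $\sym r\times\sym{n-r}$, so it is a
$p$-permutation module. Let $\partial$ be the antiderivation of $\Lambda$ with
$\partial x_i=1$ for all $i$. It commutes with $\sym n$. Put
\[
\varepsilon=x_1+\dots+x_n,\qquad Z_r=Z_r(n)=\Lambda^r\cap\ker\partial .
\]
\end{nota}

We have $Z_1=S^{(n-1,1)}$ and $\Lambda=\bigwedge Z_1\oplus x_1\bigwedge Z_1$, and
$\partial(y+x_1z)=z$ for $y,z\in\bigwedge Z_1$. Thus the kernel and the image of
$\partial$ both equal $\bigwedge Z_1$. So $Z_r\cong S^{(n-r,1^r)}$ for
$0\le r<n$, and there are exact sequences
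\begin{equation}\label{koszul}
0\longrightarrow Z_r\longrightarrow\Lambda^r
\overset{\partial}{\longrightarrow}Z_{r-1}\longrightarrow0\qquad(1\le r\le n).
\end{equation}

\begin{prop}\label{divides}
Let $p\mid n$ and $0<r<n-1$. Then $Z_r$ is not simple. It is a $p$-permutation
module if and only if $n=p$ and $r$ is even.
\end{prop}

\begin{proof}
As $\varepsilon\in Z_1$, the space $\varepsilon Z_{r-1}$ is a submodule of $Z_r$.
Its dimension $\binom{n-2}{r-1}$ lies strictly between $0$ and $\binom{n-1}r$,
so $Z_r$ is not simple. For the second assertion there are three cases.

\smallskip
\emph{Case 1: $p=2$.} Here $n>2$, and $\Lambda^j$ is the transitive permutation
module on $j$-subsets. The map $\partial$ sends the sum of all $r$-subsets to
$n-r+1$ times the sum of all $(r-1)$-subsets. So $\Hom(\F,Z_r)\ne0$ exactly when
$r$ is odd. On the other hand, $Z_r\cong\Lambda^{r+1}/\partial\Lambda^{r+2}$.
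The augmentation spans $\Hom(\Lambda^{r+1},\F)$ and takes the value $r+2$ on the
image under $\partial$ of each $(r+2)$-subset. So $\Hom(Z_r,\F)\ne0$ exactly when
$r$ is even. By Lemma \ref{sym}, $Z_r$ is not a $2$-permutation module.

\smallskip
\emph{Case 2: $n=p>2$.} A $p$-cycle generates a Sylow $p$-subgroup $C$, which
permutes the $j$-subsets freely for $0<j<p$. So $\Lambda^j$ is a free
$\F C$-module for these $j$. By \eqref{koszul}, the restriction of $Z_r$ to $C$
is the sum of a free module and the Heller translate $\Omega^r\F$. If $r$ is
even, then $\Omega^r\F\cong\F$ and the restriction is a permutation module. If
$r$ is odd, it is not, since $\Omega^r\F$ is indecomposable of dimension
$p-1\notin\{1,p\}$.

\smallskip
\emph{Case 3: $n>p>2$.} We use induction on $n$. By (S1) we may assume that
$r\le(n-1)/2$, so that $r<n-p$. Let $H=\sym p$ permute $x_1,\dots,x_p$, put
$\eta=x_1+\dots+x_p$, and let $\Gamma$ be the exterior algebra on the other
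$n-p$ generators. A monomial involving two of $x_1,\dots,x_p$ is negated by a
transposition in $H$, so it cannot occur in an $H$-fixed vector. Hence
$\Lambda^H=\Gamma\oplus\eta\Gamma$. Since $\partial\eta=p=0$, we have
$\partial(y+\eta z)=\partial y-\eta\,\partial z$ for $y,z\in\Gamma$. Therefore
\begin{equation}\label{fixed}
Z_r(n)^H\cong Z_r(n-p)\oplus Z_{r-1}(n-p)
\end{equation}
as $\F\sym{n-p}$-modules.

The $H$-fixed points of a permutation $\F\sym n$-module have a basis of
$H$-orbit sums, and $\sym{n-p}$ permutes this basis. So if $Z_r(n)$ were a
$p$-permutation module, both summands in \eqref{fixed} would be too. If $n=2p$,
this contradicts Case 2, as one of $r$, $r-1$ is odd. If $n>2p$, it contradicts
the inductive hypothesis, as one of $r$, $r-1$ lies strictly between $0$ and
$n-p-1$.
\end{proof}

Now let $p\nmid n$. The identity
\begin{equation}\label{split}
\partial(\varepsilon y)+\varepsilon\,\partial y=ny\qquad(y\in\Lambda)
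\end{equation}
shows that $y\mapsto n^{-1}\partial(\varepsilon y)$ projects $\Lambda^r$ onto
$Z_r$. So $Z_r$ is a $p$-permutation module, and the only question is whether it
is indecomposable. For $p=2$ the answer is Murphy's criterion
\cite[Theorem 4.5]{Murphy}, which we prove directly. Recall from Lucas's theorem
that $\binom ai$ is odd if and only if every power of $2$ in the binary expansion
of $i$ occurs in that of $a$. Equivalently, $\binom{a+i}i$ is odd if and only if
the expansions of $a$ and $i$ have no term in common.

\begin{prop}\label{murphy}
Let $p=2$, let $m=n-2r$ be odd and positive, and let $1\le2^{L-1}\le r<2^L$. Then
$Z_r$ is indecomposable if and only if $m\equiv1\pmod{2^L}$.
\end{prop}

\begin{proof}
Let $R=\Z[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$, so that $\F\otimes R=\Lambda$.
Identify the monomials of $R$ with subsets of $\{1,\dots,n\}$, and let $R_r$ be
the part of degree $r$. Let $d_i$ (respectively $u_i$) send a subset to the sum
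of the subsets obtained by deleting (respectively adding) $i$ elements. For
$0\le i\le r$, the operator $b_i=u_id_i$ on $R_r$ has $(X,Y)$-entry
$\binom{|X\cap Y|}{r-i}$. Thus $b_0=1,b_1,\dots,b_r$ are unitriangular
combinations of the $0$--$1$ matrices of the $r+1$ orbits of $\sym n$ on pairs
of $r$-subsets. They therefore form a basis of $E=\End_{\Z\sym n}(R_r)$, and
their reductions form a basis of $\End(\Lambda^r)$.

For $0\le g\le r$, put $j=r-g$ and
\[
v_g=(x_1-x_2)\cdots(x_{2j-1}-x_{2j})\,\sigma_g\in R_r,
\]
where $\sigma_0,\sigma_1,\dots$ are the elementary symmetric polynomials in the
remaining $m+2g$ variables. The operators $\sum_id_i$ and $\sum_iu_i$ on $R$ are
tensor products of the corresponding operators in one variable, and in two
variables they both fix $x_1-x_2$. So $d_i$ and $u_i$ act on products of the
displayed form through the last factor alone. In its $m+2g$ variables we have
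$d_i\sigma_g=\binom{m+g+i}i\sigma_{g-i}$ and $u_i\sigma_{g-i}=\binom gi\sigma_g$
for $i\le g$, while $d_i\sigma_g=0$ for $i>g$. Hence $E$ acts on $v_g$ through a
ring homomorphism $\theta_g\colon E\to\Z$, given by
\begin{equation}\label{eigen}
\theta_g(b_i)=\binom gi\binom{m+g+i}{i}.
\end{equation}
These numbers form a triangular matrix with non-zero diagonal, so
$(\theta_0,\dots,\theta_r)$ embeds $E$ in $\Z^{r+1}$. In particular, $E$ is
commutative and $\prod_g(c-\theta_g(c))=0$ for every $c\in E$. Note also that
$\theta_g(b_1)=g(m+g+1)\equiv g\pmod2$.

On $\Lambda^r$ we have $b_1=\varepsilon\partial$, so $1-b_1$ projects onto $Z_r$
by \eqref{split}. Hence $\End(Z_r)$ is commutative and is spanned by the identity
and the operators $c_i=(1-b_1)b_i$ with $1\le i\le r$.

Suppose that $m\equiv1\pmod{2^L}$. We claim that every $\theta_g(c_i)$ is even.
If $g$ is odd, then $\theta_g(1-b_1)$ is even. If $g$ is even, then every power
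of $2$ in the expansion of $g$ occurs in that of $m+g$, because $g<2^L$ and
$m+g\equiv g+1\pmod{2^L}$. As $i\ge1$, the two binomial coefficients in
\eqref{eigen} cannot then both be odd. This proves the claim, and it follows
that $c_i^{r+1}\in2E$. So the commutative algebra $\End(Z_r)$ is spanned by the
identity and nilpotent elements. It is therefore local, and $Z_r$ is
indecomposable.

Suppose instead that $m\not\equiv1\pmod{2^L}$, and let $q$ be the largest power
of $2$ dividing $m-1$. Then $2\le q\le r$. The reductions of $v_0$ and $v_q$ are
non-zero and are killed by $b_1$, so they lie in $Z_r$. We have
$\theta_0(b_q)=0$, whereas $\theta_q(b_q)=\binom{m+2q}q$ is odd because
$m\equiv q+1\pmod{2q}$. Thus the endomorphism $b_q$ of $Z_r$ has two distinct
eigenvalues, and $Z_r$ decomposes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
If $s=0$, then $Z_r$ is one-dimensional, so it is a simple trivial source module.
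Let $s\ge1$. If $p\mid n$, Proposition \ref{divides} says that $Z_r$ is not
simple and is a $p$-permutation module exactly in case (i), where it is
indecomposable by (S1). If $p\nmid n$, then $Z_r$ is a trivial source module
exactly when it is indecomposable, and in particular whenever it is simple. By
(S3) it is simple if $p$ is odd or $s=1$. There remains the case $p=2$, $s\ge2$.
By (S1) we may replace $r$ by $s$, which at most changes the sign of $n-2r-1$.
Proposition \ref{murphy} now gives condition (ii).
\end{proof}

\section{Specht modules labelled by two-part partitions}

In this section $p$ is odd. Identify $M^{(n-r,r)}$ with the span of the
square-free monomials of degree $r$ in the polynomial ring $\F[x_1,\dots,x_n]$.
The polytabloids are then the products
$(x_{i_1}-x_{j_1})\cdots(x_{i_r}-x_{j_r})$ with $2r$ distinct indices.

\begin{lem}
Let $2\le 2r\le n$ and let $t$ be the transposition $(n-1,n)$. Then
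\begin{equation}\label{column}
(1-t)S^{(n-r,r)}=(x_{n-1}-x_n)\,S^{(n-r-1,r-1)},
\end{equation}
where the Specht module on the right is taken in $x_1,\dots,x_{n-2}$.
\end{lem}

\begin{proof}
The right side lies in $S^{(n-r,r)}$ and $1-t$ acts on it as $2$, so it is
contained in the left side. Conversely, write $\{y,z\}=\{x_{n-1},x_n\}$. A
polytabloid involving neither variable is killed by $1-t$. In any other
polytabloid, the product of the factors involving $y$ or $z$ has, up to sign, one
of the forms
\[
y-z,\qquad y-x_i,\qquad (y-x_i)(z-x_j),
\]
with $i,j\le n-2$. The operator $1-t$ sends these to $2(y-z)$, $y-z$ and
$(y-z)(x_i-x_j)$ respectively. As $t$ fixes the other factors, the image of the
polytabloid lies in the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $S=S^{(n-r,r)}$. Its partition is $p$-regular, so if $S$ is simple then it
is a trivial source module by (S2).

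Conversely, we show by induction on $r$ that $S$ is simple whenever it is a
$p$-permutation module. This is clear for $r=0$, so let $r\ge1$. Since $(1-t)/2$
is an idempotent commuting with $\sym{n-2}$, the space $(1-t)S$ is a
$p$-permutation $\F\sym{n-2}$-module. By \eqref{column} and induction, it is
simple.

Every polytabloid is negated by a transposition, so $\Hom(S,\F)=0$. By Lemma
\ref{sym}, $\Hom(\F,S)=0$. Hence $\sym n$ acts non-trivially on any non-zero
submodule $U$ of $S$. So does $t$, because its conjugates generate $\sym n$.
Thus $(1-t)U$ is a non-zero submodule of the simple $\F\sym{n-2}$-module
$(1-t)S$, and the two are equal. By \eqref{column}, $U$ contains a polytabloid,
and so $U=S$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $p=2$. A $2$-core has the form $\kappa=(k,k-1,\dots,1)$ with $k\ge0$. Let $B$
be the block of weight $2$ with core $\kappa$, and put $n=|\kappa|+4$. In the two
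lemmas below we assume that $k\ge1$.

Put $\alpha=\kappa+(4)$ and $\mu=\kappa+(2,2)$. Let $\tau$ be obtained from
$\kappa$ by adding two nodes to the first row and two to the first column. By
(S4), exactly five partitions belong to $B$, so they are those in the following
table.
\[
\begin{array}{l|ccccc}
 &\alpha&\mu&\tau&\mu'&\alpha'\\ \hline
\text{length of first row}&k+4&k+2&k+2&\max(k,2)&k\\
\text{number of rows}&k&\max(k,2)&k+2&k+2&k+4
\end{array}
\]
Only $\alpha$ and $\mu$ are $2$-regular, and $\alpha\rhd\mu$.

\begin{lem}\label{regular}
For $\lambda\in\{\alpha,\mu,\mu',\alpha'\}$, the module $S^\lambda$ is a trivial
source module if and only if it is simple.
\end{lem}

\begin{proof}
By (S1) we need only consider $\alpha$ and $\mu$. By (S2), $S^\alpha=D^\alpha$
is a simple trivial source module, and $S^\mu$ is a trivial source module if it
is simple. Suppose that $S^\mu$ is not simple. Its head is $D^\mu$, and every
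composition factor of its non-zero radical is $S^\alpha$. So
$\Hom(S^\mu,S^\alpha)=0$ and $\Hom(S^\alpha,S^\mu)\ne0$. By Lemma \ref{sym},
$S^\mu$ is not a $2$-permutation module.
\end{proof}

\begin{lem}\label{tau}
The component of $M^\mu$ in $B$ is isomorphic to $S^\tau$.
\end{lem}

\begin{proof}
Deleting the first row of $\mu$ and deleting the first column of $\tau$ give the
same partition $\beta=(k+1,k-2,k-3,\dots,1)$, to be read as $(k+1)$ if $k\le2$.
Since the sign module is trivial,
\[
M^\mu\cong(S^{(1^{k+2})}\boxtimes M^\beta){\uparrow^{\sym n}}.
\]
If $S^\nu$ occurs in the filtration given by (S5), then one can remove $k+2$
nodes from distinct rows of $\nu$ and leave a partition $\gamma$ with
$\gamma_1\ge k+1$. The partitions $\alpha$ and $\mu$ have too few rows for this,
and the first row of $\alpha'$ is too short. Both $\mu'$ and $\tau$ have exactly
$k+2$ rows, so every row must lose a node. For $\mu'$ this leaves
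$\gamma_1=\max(k,2)-1\le k$. For $\tau$ it leaves $\gamma=\beta$. So the
filtration has exactly one factor in $B$, namely $S^\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Young modules are trivial source modules. So we must show that the simple Specht
modules in $B$ are trivial source modules, and that any other trivial source
Specht module in $B$ is isomorphic to $Y^{\kappa+(2,2)}$.

Let $k=0$, so that $n=4$. By Theorem \ref{A}, a hook Specht module of $\sym4$ is
a trivial source module exactly when it is simple. The remaining module
$S^{(2,2)}$ is inflated from the two-dimensional simple projective
$\F\sym3$-module, so it is a simple trivial source module.

Let $k\ge1$. Lemma \ref{regular} leaves only $S^\tau$. By Lemma \ref{tau} it is a
$2$-permutation module, so it is a trivial source module exactly when it is
indecomposable. The summand $Y^\mu$ of $M^\mu$ contains $S^\mu$ and hence lies in
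$B$. By Lemma \ref{tau} again, $Y^\mu$ is isomorphic to a summand of $S^\tau$. So
if $S^\tau$ is indecomposable, then $S^\tau\cong Y^\mu$.
\end{proof}

\begin{rem}
In fact $S^\tau\cong Y^\mu$ for every $k\ge1$, although Theorem \ref{C} does not
assert this. For $k=1$ it follows from Proposition \ref{murphy}, since
$\tau=(3,1,1)$. For $k\ge2$ it follows from Lemma \ref{tau} and the decomposition
of the block component of $M^\mu$ in \cite[\S4]{DG}.
\end{rem}

\end{document}
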